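# A one-page construction of synchronization strings over $O(\varepsilon^{-2})$ letters

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $\varepsilon\in(0,1)$ we write down an infinite $\varepsilon$-synchronization string over $O(\varepsilon^{-2})$ letters. It is obtained by repeatedly replacing each letter with the graph of a quadratic polynomial. Its first $n$ letters are computed deterministically in $O(n)$ arithmetic operations, with a constant independent of $\varepsilon$. The correctness proof is a single counting argument. It uses only Bertrand's postulate and the fact that a nonzero polynomial of degree at most two over a field has at most two roots. This proves all three main theorems of Cheng, Li and Wu (2017) at once, and removes their trade-off between alphabet size, randomness and running time.

## 1. Introduction

Let $\mathrm{LCS}(A,B)$ be the length of a longest common subsequence of two strings, and let $\mathrm{ED}(A,B)=|A|+|B|-2\,\mathrm{LCS}(A,B)$ be their insertion–deletion distance. Following Haeupler and Shahrasbi [HS17], a finite or infinite string is an **$\varepsilon$-synchronization string** if every two adjacent nonempty substrings $A,B$ satisfy $\mathrm{ED}(A,B)>(1-\varepsilon)(|A|+|B|)$. Equivalently,

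$$\mathrm{LCS}(A,B)<\frac{\varepsilon}{2}\,\bigl(|A|+|B|\bigr). \tag{1}$$

The definition in [CLW17] asks only for $\mathrm{ED}(A,B)>(1-\varepsilon)(|A|+|B|-1)$, which follows from (1). A finite string is an **$\varepsilon$-synchronization circle** if all its rotations are $\varepsilon$-synchronization strings.

### Previous results

The table lists the known constructions of length $n$. The three rows from Cheng, Li and Wu [CLW17] are the theorems we reprove.

| Source | Alphabet size | Construction | Range of $\varepsilon$ |
|---|---|---|---|
| [HS17] | $O(\varepsilon^{-4})$ | randomized, expected $O(n^5)$ | all |
| [CLW17, Thm 1.2] | $O(\varepsilon^{-2})$ | randomized, expected $O(n^5\log n)$ | all |
| [CLW17, Thm 1.3] | $O(\varepsilon^{-3})$ | deterministic, $\mathrm{poly}(n)$ | constant |
| [CLW17, Thm 1.4] | $O(\varepsilon^{-4})$ | deterministic, $O(n(\log\log n)^2)$ | $\varepsilon\ge C\frac{(\log\log n)^2}{\log n}$ |
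| [HS18] | $\varepsilon^{-O(1)}$ | deterministic, $O(n)$ | constant |
| [CHLSW19] | $O(\varepsilon^{-2})$ | deterministic, $\mathrm{poly}(n)$ | constant |
| [CHLSW19] | $O(\varepsilon^{-3})$ | deterministic, $O(n)$ | constant |
| **This paper** | $O(\varepsilon^{-2})$ | deterministic, $O(n)$ | all |

Haeupler and Shahrasbi [HS18] and Cheng, Haeupler, Li, Shahrasbi and Wu [CHLSW19] also construct infinite strings. The latter paper proves that long strings need $\Omega(\varepsilon^{-3/2})$ letters. Bhattacharya et al. [BDG+25] give explicit constants in the $O(\varepsilon^{-2})$ existence bound. In the opposite regime, Xu, Fu, Qiao and Tao [XFQT26] show that three letters suffice when $\varepsilon$ is close to $1$.

To my knowledge, all earlier proofs of the $O(\varepsilon^{-2})$ bound use the Lovász Local Lemma, even for existence alone. The proof in [CLW17, CHLSW19] samples from a non-product distribution, proves an independence lemma for it, and verifies the general local lemma by estimating an infinite product. The algorithms are further layers on top of this. In [CLW17] they use Moser–Tardos resampling, exhaustive search, the insertion–deletion codes of [HS17], concatenated codes and fast multipoint evaluation. In [HS18] they use a derandomized local lemma followed by boosting steps.

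### What is new

**Theorem 1.** *Let $\varepsilon\in(0,1)$.*

*(a) There is an explicit infinite $\varepsilon$-synchronization string over at most $4\lceil 40/\varepsilon\rceil^2$ letters.*

*(b) For every $n\ge 1$ there is an explicit $\varepsilon$-synchronization circle of length $n$ over at most $8\lceil 120/\varepsilon\rceil^2$ letters.*

*(c) The first $n$ letters of the string in (a), and the circle in (b), can be computed deterministically in $O(n)$ operations on integers of $O(\log(2n/\varepsilon))$ bits. If arithmetic is charged its schoolbook bit cost, the time is $O(n\log^2(2/\varepsilon))$. All implied constants are absolute.*

Theorems 1.2 and 1.3 of [CLW17] follow immediately. Their Theorem 1.4 follows under either cost measure, because $\log(2/\varepsilon)=O(\log\log n)$ in its range. Parts (b) and (c) likewise give the versions for circles stated in the body of that paper (Theorems 3.5, 4.5 and 4.6).

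The main contribution is the proof, which uses no probability and no search over strings or codes. Sections 2 and 3 contain the whole proof of (a). The combination of alphabet size $O(\varepsilon^{-2})$ with deterministic linear time also appears to be new, even for constant $\varepsilon$.

### Sources of the ideas

Building synchronization strings by concatenating codewords is the idea of [CLW17]. The count of block pairs in Step 3 below is the observation behind their Lemma 4.3, and giving the two halves of a circle disjoint alphabets is also their device. Both are reproved here.

Graphs of low-degree polynomials as sets with small intersections go back to Kautz and Singleton [KS64]. Linial [Lin92] iterated such set systems to shrink a set of colours. Schulman and Zuckerman [SZ99] attached indices to code symbols to cope with insertions and deletions. Hierarchies of words with summable losses in edit distance appear in Feldman's work in ergodic theory [Fel76].

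## 2. The construction

Positions in strings are numbered from $0$. Fix an integer $m\ge16$. For $r\ge0$, let $p_r$ be the least prime that is at least $2^r m$. By Bertrand's postulate $p_r\le 2^{r+1}m$. Hence $p_{r+1}\le4p_r$, and

$$p_{r+1}^2\le 16p_r^2\le p_r^3. \tag{2}$$

Let $\Sigma_r=\{0,1,\dots,p_r^2-1\}$. By (2), every letter $u\in\Sigma_{r+1}$ can be written uniquely as $u=a+bp_r+cp_r^2$ with $0\le a,b,c<p_r$. Define $\varphi_r(u)$ to be the string of length $p_r$ over $\Sigma_r$ whose letter at position $d$ is

$$d+p_r\cdot\bigl((a+bd+cd^2)\bmod p_r\bigr),\qquad 0\le d<p_r. \tag{3}$$

Thus $\varphi_r(u)$ lists the points on the graph of $a+bd+cd^2$ over $\mathbb F_{p_r}$. We use two properties.

* **(A)** The letter at position $d$ of $\varphi_r(u)$ is congruent to $d$ modulo $p_r$.
* **(B)** If $u\ne v$, then $\varphi_r(u)$ and $\varphi_r(v)$ agree in at most two positions. Indeed, two distinct polynomials of degree at most two over a field agree in at most two points.

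Extend $\varphi_r$ to strings by concatenation. For every $r$, the string $\varphi_r(0)=0,1,\dots,p_r-1$ begins with $0$. Therefore each of

$$\varphi_r(0),\qquad \varphi_r\varphi_{r+1}(0),\qquad \varphi_r\varphi_{r+1}\varphi_{r+2}(0),\qquad\dots$$

is a prefix of the next. Their limit is an infinite string $S_r$ over $\Sigma_r$, and

$$S_r=\varphi_r(S_{r+1}).$$

**Our string is $S=S_0$.** Its alphabet has $p_0^2\le4m^2$ letters.

## 3. The proof

A **matching** is a list of pairs of positions $(x_1,y_1),\dots,(x_k,y_k)$ with $x_1<\dots<x_k$ and $y_1<\dots<y_k$, such that $x_t\ne y_t$ and $S(x_t)=S(y_t)$ for every $t$.

**Lemma 2.** *A matching contained in an interval of $\ell\ge1$ positions has fewer than $20\ell/m$ pairs.*

*Proof.* Put $L_0=1$ and $L_{r+1}=p_rL_r$. For $i\ge 0$, call the interval $[iL_r,(i+1)L_r)$ an *$r$-block*, and give it the *label* $S_r(i)$. An $(r+1)$-block with label $u$ consists of $p_r$ consecutive $r$-blocks, its *children*, and their labels spell $\varphi_r(u)$. Let $\lambda_r(x)$ be the label of the $r$-block containing position $x$. In particular, $\lambda_0(x)=S(x)$.

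*Step 1: assign a level to each pair.* By (A), $\lambda_j(x)\bmod p_j$ says which child of its parent the $j$-block of $x$ is. Hence

$$x\bmod L_{r+1}=\sum_{j=0}^{r}\bigl(\lambda_j(x)\bmod p_j\bigr)L_j .$$

Suppose that a pair $(x,y)$ of the matching has $\lambda_j(x)=\lambda_j(y)$ for all $j\le r$. Then $x\equiv y\pmod{L_{r+1}}$, and since $x\neq y$,

$$L_{r+1}\le|x-y|<\ell. \tag{4}$$

The supposition holds for $r=0$, and by (4) it fails for large $r$. Call the largest $r$ for which it holds the *level* of the pair. A pair of level $r$ satisfies (4), and

$$\lambda_r(x)=\lambda_r(y),\qquad \lambda_{r+1}(x)\ne\lambda_{r+1}(y).$$

For the next two steps, fix a level $r$ that occurs.

*Step 2: for any $(r+1)$-blocks $X$ and $Y$, at most $2L_r$ pairs of level $r$ lie in $X\times Y$.* If $(x,y)$ is such a pair, then $X$ and $Y$ have different labels, while the children containing $x$ and $y$ have the same label. By (A), these children have the same index $d$ in their parents. By (B), there are at most two possible values of $d$. So $x$ lies in one of at most two fixed children of $X$. Each child has $L_r$ positions, and each $x$ is the first coordinate of at most one pair.

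*Step 3: the matching meets fewer than $5\ell/L_{r+1}$ of the products $X\times Y$.* The interval meets $h\le \ell/L_{r+1}+2$ of the $(r+1)$-blocks. As $t$ increases, the block of $x_t$ and the block of $y_t$ move only to the right, so each changes at most $h-1$ times. Using (4), the number of products met is at most

$$2h-1\le \frac{2\ell}{L_{r+1}}+3<\frac{5\ell}{L_{r+1}}.$$

By Steps 2 and 3, fewer than $2L_r\cdot5\ell/L_{r+1}=10\ell/p_r$ pairs have level $r$. The total number of pairs is therefore less than

$$\sum_{r\ge0}\frac{10\ell}{p_r}\le\frac{10\ell}{m}\sum_{r\ge0}2^{-r}=\frac{20\ell}{m}.\qquad\blacksquare$$

**Proof of Theorem 1(a).** Take $m=\lceil40/\varepsilon\rceil$. A common subsequence of adjacent substrings $A,B$ of $S$ gives a matching in an interval of $\ell=|A|+|B|$ positions. By Lemma 2, $\mathrm{LCS}(A,B)<20\ell/m\le\varepsilon\ell/2$, which is (1). $\blacksquare$

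## 4. Circles

**Proof of Theorem 1(b).** Take $m=\lceil120/\varepsilon\rceil$, and tag each of the first $n$ letters of $S$ with the half of $[0,n)$ in which it lies:

$$T(x)=\bigl(S(x),\lfloor 2x/n\rfloor\bigr),\qquad 0\le x<n.$$

This uses at most $8m^2$ letters.

Let $A,B$ be adjacent nonempty substrings of a rotation of $T$, of total length $\ell\le n$. Their positions form an arc of the circle. If the arc does not wrap from $n-1$ to $0$, Lemma 2 gives (1) directly.

Otherwise the arc is a suffix $P$ of $[0,n)$ followed by a disjoint prefix $Q$. A common subsequence of $A$ and $B$ gives pairs $(x,y)$ with $T(x)=T(y)$ and with $x$ before $y$ along the arc. These pairs split into three matchings, lying in $P\times P$, $Q\times Q$ and $P\times Q$. By Lemma 2, the first two together have fewer than $20(|P|+|Q|)/m=20\ell/m$ pairs.

Suppose the third contains a pair $(x,y)$. Then $y<x$, and the two positions lie in the same half. The arc contains $[x,n)\cup[0,y]$, so it contains $x$, $y$ and the whole other half. Thus $\ell\ge\lfloor n/2\rfloor+2>n/2$. By Lemma 2 applied to $[0,n)$, the third matching has fewer than $20n/m<40\ell/m$ pairs.

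In all cases $\mathrm{LCS}(A,B)<60\ell/m\le\varepsilon\ell/2$. $\blacksquare$

## 5. Running time

**Proof of Theorem 1(c).** It suffices to compute the first $n$ letters of $S$, since adding the tags takes $O(n)$ time.

The string $S_1$ begins with $0,1,\dots,p_0-1$. By (3), $S$ then begins with $0,1,\dots,p_0^2-1$. So if $n\le m^2$, we output $0,1,\dots,n-1$.

Suppose $n>m^2$, and let $R$ be least with $L_R\ge n$. Then $16^{R-1}\le L_{R-1}<n$, so the primes $p_0,\dots,p_{R-1}$ are all at most $2^Rm<2n^{3/4}$. The sieve of Eratosthenes finds them in time $n^{3/4}(\log n)^{O(1)}=O(n)$ under either cost measure.

Start with the first letter of $S_R$, which is $0$. For $r=R-1,\dots,0$, use (3) to compute the first $\lceil n/L_r\rceil$ letters of $S_r$ from the first $\lceil n/L_{r+1}\rceil$ letters of $S_{r+1}$. Since $L_r<n$, round $r$ produces at most $2n/L_r\le 2n/16^r$ letters. Each letter takes $O(1)$ arithmetic operations on integers of $O(\log p_r)$ bits, and $\log p_r=O(\log n)$. This is $O(n)$ operations in total.

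Since also $\log p_r=O(r+\log m)$, the total schoolbook bit cost is

$$\sum_{r\ge0}\frac{2n}{16^r}\cdot O\bigl((r+\log m)^2\bigr)=O(n\log^2m)=O\bigl(n\log^2(2/\varepsilon)\bigr).\qquad\blacksquare$$

## 6. Remarks

**Why the local lemma is not needed.** Each round of the recursion in [CLW17] adds a coordinate to the letters and multiplies the alphabet size by about $1/\varepsilon$. The recursion must therefore stop after a bounded number of rounds, at a base string supplied by the local lemma. Here each round re-encodes the letters in a smaller alphabet, and its only cost is an additive $10/p_r$ in the density of a matching. The primes grow slowly enough for (2) to hold and fast enough for these costs to be summable. The recursion can thus continue indefinitely and needs no base string.

**Scope.** The constants have not been optimized, and the gap between $\Omega(\varepsilon^{-3/2})$ and $O(\varepsilon^{-2})$ is not narrowed here. We also do not claim the long-distance property of [HS18, CHLSW19], which concerns non-adjacent substrings and is not part of the theorems of [CLW17].
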